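\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\cQ}{\mathcal Q}
\newcommand{\sN}{\mathcal N}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\mle}{\hat\theta_n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem*{assR}{Assumption R}
\newtheorem*{assL}{Assumption L}
\newtheorem*{assW}{Assumption W}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{Consistency of $\alpha$-R\'enyi-Approximate Posteriors:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
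We revisit the theorem of Jaiswal, Rao and Honnappa that, for $\alpha>1$, the minimizer of the $\alpha$-R\'enyi divergence from a Bayesian posterior is consistent whenever the variational family contains `good sequences'. The theorem is false as stated. We give a normal location model satisfying all of its assumptions in which the unique minimizer eventually keeps mass $1/25$ at a wrong parameter. We give a short proof of a corrected theorem with two added conditions: the densities in the family are log-concave, and the good sequences are not too narrow. Neither condition can be deleted. The corrected theorem holds in every dimension, yields the rate $\sqrt n$, and covers the Gaussian, Laplace, logistic and Gamma examples of the original paper. On the real line we also prove consistency under the original good-sequence assumption, for families of positive log-concave densities closed under changes of location and scale. The proofs rest on H\"older's inequality and an elementary tail bound.
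\end{abstract}

\section{Introduction}

Bayesian inference summarizes what $n$ observations say about a parameter $\theta$ by a posterior distribution $\pi_n$. This distribution can seldom be computed exactly. Variational methods replace it by the nearest member of a tractable family $\cQ$ \citep{Blei2017}, most often by minimizing the Kullback--Leibler divergence $\KL(q\|\pi_n)$ over $q\in\cQ$. A first frequentist test of such a method is consistency: the approximation should concentrate at the true parameter $\theta_0$ as $n$ grows.

\subsection{R\'enyi Divergence Minimization}

Minimizers of $\KL(q\|\pi_n)$ are often too narrow. One remedy is to minimize the R\'enyi divergence $D_\alpha(\pi_n\|q)$ of order $\alpha>1$ \citep{Li2016,Dieng2017}, which heavily penalizes $q$ for missing posterior mass. The same objective is lenient about surplus mass. For any distribution $\nu$ and any $w\in(0,1)$,
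\begin{equation}\label{eq:waste}
D_\alpha\big(\pi_n\,\|\,(1-w)q+w\nu\big)\le D_\alpha(\pi_n\|q)+\log\frac1{1-w}.
\end{equation}
Thus a fixed fraction of the mass can be put anywhere, at a cost that does not grow with $n$. A consistency theorem has to rule this out.

\subsection{Large Sample Properties}

For the objective $\KL(q\|\pi_n)$, consistency and rates were obtained by \citet{Wang2019} and \citet{Zhang2020}. Building on a device of \citet{Ray2022}, \citet{Nguyen2026} give a short proof that boundedness of $\KL(q_n\|\pi_n)$ transfers consistency from $\pi_n$ to $q_n$, whatever the family. By \eqref{eq:waste}, that principle does not carry over to our objective. The way the direction of a divergence determines which one-sided bound on local mass it gives is also studied by \citet{Xu2026}.

The case $\alpha>1$ is the subject of \citet{JRH}, henceforth JRH, whose statements we cite by their numbers in the arXiv version. Their main result, Theorem 3.1, asserts consistency under four assumptions, recalled below as Assumptions 1--4. We know of no other proof of it and of no earlier correction.

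\emph{We do not prove that statement as printed, because it is false} (Theorem~\ref{thm:counter}). We prove two corrected forms and show that their added conditions cannot simply be removed. Table~\ref{tab} lists the results.

\begin{table}[hbt]
\centering
\begin{tabular}{|l|l|l|}
\hline
Conditions on $\cQ$ & The minimizer is & Result\\
\hline
3, 4 (the conditions of JRH), even with W & possibly inconsistent & Theorem~\ref{thm:counter}\\
3, 4 and L & possibly inconsistent & Proposition~\ref{prop:narrow}\\
L and W, in any dimension & consistent at rate $\sqrt n$ & Theorem~\ref{thm:main}\\
4 and L; positive and location-scale closed on $\bbR$ & consistent & Theorem~\ref{thm:line}\\
Minimal divergence tends to zero & consistent if $\pi_n$ is & Proposition~\ref{prop:iff}\\
\hline
\end{tabular}
\caption{Consistency for $\alpha>1$. Assumption L asks for log-concave densities, and Assumption W for good sequences that are wide enough.}
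\label{tab}
\end{table}

The proof of Theorem~\ref{thm:main} has three steps. First, a wide good sequence has bounded divergence from the posterior. Second, by H\"older's inequality, the minimizer then keeps a positive fraction of its mass in a ball of radius of order $n^{-1/2}$. Third, a log-concave density with a positive fraction of its mass in a small ball has nearly all of its mass in a comparable ball. JRH instead try to show that the minimal divergence tends to zero, which calls for exact constants. Since boundedness is enough for us, we need no Laplace approximation, no expansion of the evidence, no entropy bound and no classification of weak limits. Concentration of the posterior is derived along the way.

The ingredients are classical. The H\"older bound is standard, and JRH use it for another purpose (their Lemma A.6). The tail bound is an easy variant of an inequality of \citet{LS1993}, which sharpens one of \citet{Borell1974}. Bounding part of the likelihood by its maximum and integrating the remaining square root is an idea of \citet{WH2001}, and Gaussian bounds on the mean of that square root are central to \citet{IH1981}. We prove each of these in the form we need. Beyond textbook measure theory, we quote only the theorem of \citet{Prekopa1973}: if $F(x,y)$ is log-concave on $\bbR^k\times\bbR^l$, then $y\mapsto\int F(x,y)\,dx$ is log-concave.

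Section~\ref{sec:setup} gives the assumptions and examples. Section~\ref{sec:main} proves the consistency theorems, and Section~\ref{sec:counter} gives the counterexamples. The lemmas and propositions are proved in the Appendix.

\section{The $\alpha$-R\'enyi Variational Approximation}\label{sec:setup}

Let $X_1,X_2,\ldots$ be i.i.d.\ with density $p(\cdot|\theta_0)$, where $\theta_0$ is an interior point of $\Theta\subseteq\bbR^d$. Let $\pi_0$ be the prior density and $\mle$ the maximum likelihood estimate. Put
\[
\ell_n(\theta)=\prod_{i=1}^n\frac{p(X_i|\theta)}{p(X_i|\theta_0)},\qquad
Z_n=\int_\Theta\ell_n\pi_0,\qquad \pi_n=\frac{\ell_n\pi_0}{Z_n}.
\]
We use one symbol for a distribution and its density. Fix $\alpha>1$, let $\beta=\alpha/(\alpha-1)$, and define
\[
D_\alpha(p\|q)=\frac1{\alpha-1}\log\int p^\alpha q^{1-\alpha},\qquad
q_n^*\in\operatorname*{argmin}_{q\in\cQ}D_\alpha(\pi_n\|q),\qquad
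D_n^*=D_\alpha(\pi_n\|q_n^*).
\]
The integrand is $0$ where $p=0$, and $+\infty$ where $p>0=q$. Atoms of $q$ contribute nothing to $\int\pi_n^\alpha q^{1-\alpha}$, and a point mass has infinite divergence. Like JRH, we take the existence of a measurable minimizer as part of the setting. We write $D_1=\KL$; Jensen's inequality gives $D_1\le D_\alpha$.

\subsection{Asymptotic Notation}

The symbols $P$, $\bbE$, $O_P$ and $o_P$ refer to the law of the data under $\theta_0$, and $\bbE_q$ integrates over $\theta\sim q$. We write $Y_n=O_P(1)$ if $\limsup_nP(|Y_n|>t)\to0$ as $t\to\infty$. Random distributions $q_n$ are \emph{consistent}, or $q_n\Rightarrow\delta_{\theta_0}$ in probability, if $q_n(|\theta-\theta_0|>\eta)=o_P(1)$ for every $\eta>0$.

\subsection{Assumptions and Definitions}

The four numbered assumptions are those of JRH. As in their proofs, the prior density is positive at $\theta_0$ and the local scale is $n^{-1/2}$.

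\begin{assumption}[Prior]\label{a:prior}
The density $\pi_0$ is continuous, positive at $\theta_0$ and bounded by a constant $M_p$, and it has a finite first moment.
\end{assumption}

\begin{assumption}[Local asymptotic normality]\label{a:lan}
There are a positive definite matrix $I$ and random vectors $\Delta_n\Rightarrow\sN(0,I^{-1})$ such that, uniformly for $h$ in any compact set,
\[
\log\ell_n(\theta_0+h/\sqrt n)=h^TI\Delta_n-\tfrac12h^TIh+o_P(1).
\]
\end{assumption}

\begin{assumption}[Point masses]\label{a:dirac}
$\cQ$ contains $\delta_\theta$ for all $\theta$ near $\theta_0$.
\end{assumption}

\begin{definition}[Good sequence]\label{def:good}
Let $K\subset\Theta$ be a compact ball containing $\theta_0$. A sequence $\bar q_n\in\cQ$ is good, with constant $\bar M$ and ball $K$, if there is a constant $M_r$ such that, almost surely, for all large $n$:
\begin{enumerate}
\item[(1)] $\bar q_n$ has mean $\mle$;
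\item[(2)] $\bbE_{\bar q_n}|\theta-\mle|^2\le\bar M/n$;
\item[(3)] $\pi_n\le M_r\bar q_n$ on $K^c=\Theta\setminus K$;
\item[(4)] $\bar q_n$ is a log-concave density.
\end{enumerate}
\end{definition}

\begin{assumption}[Good sequences]\label{a:good}
For every $\bar M>0$, $\cQ$ contains a good sequence with constant $\bar M$.
\end{assumption}

Our positive results allow the threshold for `large $n$' to depend on the sample. In our counterexamples, $\bar q_n$ is everywhere positive and (1)--(4) hold for every $n$.

We also make explicit some regularity that JRH use outside their numbered assumptions. Their Section 3 takes the model to be twice differentiable and invokes consistent tests, and their proofs take $\sqrt n(\mle-\theta_0)$ to be asymptotically normal. We need only the following.

\begin{assR}[Regularity]
The map $\theta\mapsto p(x|\theta)$ is continuous for each $x$, no $\theta\ne\theta_0$ gives the same distribution as $\theta_0$, and $\sqrt n(\mle-\theta_0)=O_P(1)$.
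\end{assR}

The last two assumptions are the real additions. The first excludes mixtures like those in \eqref{eq:waste}.

\begin{assL}[Log-concave family]
Every member of $\cQ$ is a point mass or has a log-concave density.
\end{assL}

The second supplies a lower bound on $\bar q_n$ inside $K$, where Definition~\ref{def:good} gives none. Put
\[
g_{n,\kappa}(\theta)=n^{d/2}e^{-\kappa n|\theta-\theta_0|^2}.
\]

\begin{assW}[Wide good sequences]
There is a ball $K$ such that, for every $\kappa>0$, $\cQ$ contains a good sequence with ball $K$, and some constant $\bar M$, satisfying $\sup_K g_{n,\kappa}/\bar q_n=O_P(1)$.
\end{assW}

The added bound does not involve the posterior. Under Assumption R, it holds as soon as
\begin{equation}\label{eq:wide}
\bar q_n(\theta)\ge b\,n^{d/2}e^{-\kappa n|\theta-\mle|^2/2}\quad\text{on }K
\end{equation}
for some $b>0$ and all large $n$, because then $g_{n,\kappa}/\bar q_n\le b^{-1}e^{\kappa n|\mle-\theta_0|^2}$. We now check Assumption W for the models and families in Examples 2.1--2.3 of JRH, with any prior satisfying Assumption~\ref{a:prior}.

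\begin{example}\label{ex:normal}
Let $X_i\sim\sN(\theta,\Sigma)$ with $\Sigma$ known. The posterior is $\pi_0$ times the $\sN(\mle,\Sigma/n)$ density, divided by a normalizer that tends to $\pi_0(\theta_0)$ almost surely. So eventually $\pi_n(\theta)\le Cn^{d/2}e^{-cn|\theta-\mle|^2}$, for constants $C,c>0$. Let $Y$ have independent centered normal, Laplace or logistic coordinates. Its density is log-concave and at least $ae^{-|y|^2/a}$ for some $a>0$. Let $\bar q_n$ be the law of $\mle+\sigma Y/\sqrt n$, where $1/(a\sigma^2)\le\min(c,\kappa/2)$. This sequence is good and satisfies \eqref{eq:wide}, for any ball $K$.
\end{example}

\begin{example}\label{ex:gamma}
Let the $X_i$ be exponential with rate $\theta$, and put $\psi(u)=u-1-\log u$. The same reasoning and Stirling's formula give $\pi_n(\theta)\le C\sqrt n\,e^{-n\psi(\theta/\mle)}$ eventually. For $s\in(0,1)$, the Gamma density with shape $sn$ and mean $\mle$ is
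\[
\bar q_n(\theta)=c_n\theta^{-1}e^{-sn\psi(\theta/\mle)},\qquad c_n\sim\sqrt{sn/(2\pi)}.
\]
Its variance is $\mle^2/(sn)$, it is log-concave once $sn\ge1$, and $\pi_n/\bar q_n$ is eventually bounded by a constant. Hence it is good. On a compact $K\subset(0,\infty)$ we eventually have $\psi(\theta/\mle)\le C_K(\theta-\mle)^2$, so \eqref{eq:wide} holds for small $s$.
\end{example}

\section{Consistency of the $\alpha$-R\'enyi Approximate Posterior}\label{sec:main}

We start with two deterministic facts. The first says that $q$ must put mass wherever $p$ does.

\begin{lemma}\label{lem:holder}
Let $p$ be a density, $A$ a measurable set, and $g\ge0$ an integrable function with $\int_Ap^\alpha g^{1-\alpha}<\infty$. Then $p(A)\le(\int_Ap^\alpha g^{1-\alpha})^{1/\alpha}(\int_Ag)^{1/\beta}$. In particular, for every distribution $q$,
\[
q(A)\ge e^{-D_\alpha(p\|q)}\,p(A)^\beta .
\]
\end{lemma}

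The second says that a log-concave density cannot keep the rest of its mass far away.

\begin{lemma}\label{lem:lc}
If $q$ is a log-concave density on $\bbR^d$ and $q(|\theta-a|\le r)\ge w>0$, then $\bbE_q|\theta-a|^2\le16\,d\,r^2/w^2$.
\end{lemma}

Together they show that, for log-concave $q$,
\begin{equation}\label{eq:transfer}
p(|\theta-a|\le r)\ge\tfrac12\quad\Longrightarrow\quad
\bbE_q|\theta-a|^2\le4^{\beta+2}\,d\,r^2e^{2D_\alpha(p\|q)} .
\end{equation}

The model enters through three rough estimates.

\begin{lemma}\label{lem:lik}
Under Assumptions \ref{a:prior}, \ref{a:lan} and R:
\begin{enumerate}
\item[(a)] $\sup_\Theta\ell_n=O_P(1)$;
\item[(b)] $1/Z_n=O_P(n^{d/2})$;
\item[(c)] for each compact $K\subset\Theta$ there is $c>0$ such that $\bbE\sqrt{\ell_n(\theta)}\le e^{-cn|\theta-\theta_0|^2}$ for all $\theta\in K$ and all $n$.
\end{enumerate}
\end{lemma}

Multiplying them gives a Gaussian envelope for the posterior on compact sets, in an integrated sense.

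\begin{proposition}\label{prop:env}
Under Assumptions \ref{a:prior}, \ref{a:lan} and R, for each compact $K\subset\Theta$ there is $\kappa>0$ such that
\[
V_n:=\int_K\pi_n^\alpha\,g_{n,\kappa}^{1-\alpha}=O_P(1).
\]
\end{proposition}

We can now prove the corrected theorem.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{a:prior}, \ref{a:lan}, R, L and W,
\[
\bbE_{q_n^*}|\theta-\theta_0|^2=O_P(1/n).
\]
In particular, $q_n^*\Rightarrow\delta_{\theta_0}$ in probability.
\end{theorem}

\begin{proof}
Take $K$ from Assumption W, then $\kappa$ from Proposition~\ref{prop:env}, and then the corresponding good sequence. We work on the event that (1)--(4) hold at index $n$, whose probability tends to one. Put $\bar D_n=D_\alpha(\pi_n\|\bar q_n)$. Splitting the integral between $K$ and $K^c$ gives
\[
e^{(\alpha-1)\bar D_n}\le V_n\Big(\sup_K\frac{g_{n,\kappa}}{\bar q_n}\Big)^{\alpha-1}+M_r^{\alpha-1}=O_P(1).
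\]
Let $r_n^2=2^\beta e^{\bar D_n}\bar M/n$. By Lemma~\ref{lem:holder} and Chebyshev's inequality,
\[
\pi_n(|\theta-\mle|>r_n)^\beta\le e^{\bar D_n}\,\bar q_n(|\theta-\mle|>r_n)\le2^{-\beta},
\]
so $\pi_n(|\theta-\mle|\le r_n)\ge\frac12$. By minimality, $D_n^*\le\bar D_n$. With probability tending to one this is finite, so $q_n^*$ is not a point mass and is therefore log-concave. Now \eqref{eq:transfer} gives
\[
\bbE_{q_n^*}|\theta-\mle|^2\le4^{\beta+2}\,d\,r_n^2e^{2\bar D_n}=O_P(1/n).
\]
Since $|\mle-\theta_0|^2=O_P(1/n)$, the first claim follows. Markov's inequality gives the second.
\end{proof}

The proof uses only two properties of $q_n^*$: its divergence is $O_P(1)$, and it is log-concave with probability tending to one. It therefore covers approximate minimizers with an $O_P(1)$ optimization error. It also covers the full Gamma family in Example~\ref{ex:gamma}, although shapes below one are not log-concave. Those densities are decreasing, hence at most $1/\theta$, and so they give mass $O_P(n^{-1/2})$ to $\{|\theta-\mle|\le r_n\}$. The minimizer gives this set mass at least $2^{-\beta}e^{-\bar D_n}$, so with probability tending to one it is not among them.

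JRH carry out their analysis for a scalar parameter. On the real line, a closure property of the family can replace Assumption W, and Assumption~\ref{a:good} can be used unchanged.

\begin{theorem}\label{thm:line}
Let $\Theta=\bbR$, and let Assumptions \ref{a:prior}, \ref{a:lan}, \ref{a:good}, R and L hold. Suppose that the densities in $\cQ$ are everywhere positive, and that $\cQ$ is closed under the maps $\theta\mapsto a+b\theta$ with $b>0$. Then $q_n^*\Rightarrow\delta_{\theta_0}$ in probability.
\end{theorem}

\begin{proof}
Take a good sequence with $\bar M=1$, and enlarge $K$ so that $\theta_0$ is interior to it. By Chebyshev's inequality, $\pi_n(K^c)\le M_r\bar q_n(K^c)=o_P(1)$. Take $\kappa$ and $V_n$ from Proposition~\ref{prop:env}. Lemma~\ref{lem:holder} with $g=g_{n,\kappa}$ gives
\[
\pi_n\big(|\theta-\theta_0|>t/\sqrt n\big)\le\pi_n(K^c)+V_n^{1/\alpha}\Big(\int_{|h|>t}e^{-\kappa h^2}dh\Big)^{1/\beta}.
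\]
So the posterior median of $|\theta-\theta_0|$ is $O_P(n^{-1/2})$. By \eqref{eq:transfer}, it suffices to show that $e^{D_n^*}=o_P(\sqrt n)$.

We compare $q_n^*$ with a density that does not change with $n$. Fix $m$, and work on the event $E_m$ that (1)--(4) hold at index $m$. The density $\bar q_m$ is continuous and has a mode $x$. It has mass at least $3/4$ in an interval of length $4/\sqrt m$, so $\bar q_m(x)\ge3\sqrt m/16$. Hence
\[
q(\theta):=\tfrac12\,\bar q_m\big(x+\tfrac12(\theta-\theta_0)\big)
\]
belongs to $\cQ$ and has $q(\theta_0)\ge\sqrt m/11$. If $|\theta-\theta_0|\ge2|x-\theta_0|$, then $x+\frac12(\theta-\theta_0)$ lies between $x$ and $\theta$, so $\bar q_m(\theta)\le2q(\theta)$. By continuity and positivity on the remaining bounded interval, $\bar q_m/q$ is bounded on $\bbR$. Thus $\pi_m/q$ is bounded on $K^c$, by a finite random constant.

For $n>m$ write $\pi_n=\pi_mZ_m\ell_{m,n}/Z_n$, where $\ell_{m,n}$ is the likelihood ratio of $X_{m+1},\ldots,X_n$ and has the law of $\ell_{n-m}$. Lemma~\ref{lem:lik}(a,b) gives $\sup_{K^c}\pi_n/q=O_P(\sqrt n)$. Therefore, on $E_m$,
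\begin{align*}
\Big(\frac{e^{D_n^*}}{\sqrt n}\Big)^{\alpha-1}
&\le V_n\Big(\sup_{\theta\in K}\frac{e^{-\kappa n(\theta-\theta_0)^2}}{q(\theta)}\Big)^{\alpha-1}
+\pi_n(K^c)\Big(\sup_{K^c}\frac{\pi_n}{\sqrt n\,q}\Big)^{\alpha-1}\\
&\le V_n\Big(\frac{11}{\sqrt m}\Big)^{\alpha-1}+o_P(1),
\end{align*}
because the first supremum tends to $1/q(\theta_0)$ as $n\to\infty$. The sequence $V_n=O_P(1)$ does not depend on $m$, and $P(E_m)\to1$. Letting $n\to\infty$ and then $m\to\infty$ completes the proof.
\end{proof}

\section{Inconsistency Without the Added Conditions}\label{sec:counter}

Assumptions \ref{a:dirac} and \ref{a:good} remain true when $\cQ$ is enlarged. We can therefore start from a family that has good sequences but fits the posterior imperfectly, and add distributions that fit it better while wasting some mass.

\begin{theorem}\label{thm:counter}
Let $X_i\sim\sN(\theta,1)$, $\Theta=\bbR$, $\theta_0=0$ and $\pi_0(\theta)=\frac12e^{-|\theta|}$. Let $\cQ$ consist of all point masses, all Laplace distributions, and all mixtures $\frac{24}{25}f+\frac1{25}\delta_1$ with $f$ a log-concave density. Then Assumptions \ref{a:prior}--\ref{a:good}, R and W hold. Yet for every $\alpha\ge1$ and every data sequence, the unique minimizer for all large $n$ is
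\[
q_n^*=\tfrac{24}{25}\,\pi_n+\tfrac1{25}\,\delta_1 .
\]
Hence Theorem 3.1 of JRH is false as stated, and so is its analogue for $\alpha=1$, their Theorem 4.1.
\end{theorem}

\begin{proof}
Here $\mle$ is the sample mean, and Assumptions \ref{a:prior}--\ref{a:dirac} and R are immediate. The model is also smooth and admits consistent tests. Let $\varphi$ be the standard normal density. The posterior density of $h=\sqrt n(\theta-\mle)$ is
\[
p_n=\frac{\varphi e^{u_n}}{\int\varphi e^{u_n}},\qquad u_n(h)=|\mle|-|\mle+h/\sqrt n|,\qquad|u_n(h)|\le\frac{|h|}{\sqrt n}.
\]
The denominator is at least $e^{-1}$ by Jensen's inequality, and it tends to one. So, for every data sequence,
\begin{equation}\label{eq:dom}
p_n(h)\le e^{1+|h|}\varphi(h)\qquad\text{and}\qquad p_n(h)\to\varphi(h).
\end{equation}
Given $\bar M$, let $\bar q_n$ be the Laplace distribution with mean $\mle$ and variance $\bar M/n$. In the variable $h$ its density is $e^{-|h|/b}/(2b)$, where $2b^2=\bar M$. By \eqref{eq:dom}, $\pi_n/\bar q_n$ is bounded on all of $\bbR$ by a constant depending only on $\bar M$. Also \eqref{eq:wide} holds for every $\kappa$. This verifies Assumptions \ref{a:good} and W.

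Divergences are unchanged by passing from $\theta$ to $h$. For the Laplace distribution $q$ with any location $a$ and scale $b$ in the variable $h$,
\begin{align*}
D_\alpha(\pi_n\|q)\ge\KL(\pi_n\|q)&=\int p_n\log p_n+\log(2b)+\frac1b\int|h-a|\,p_n\\
&\ge\int p_n\log p_n+1+\log\Big(2\inf_{a'}\int|h-a'|\,p_n\Big),
\end{align*}
where we minimized over $b$. By \eqref{eq:dom} and dominated convergence, $\int p_n\log p_n\to-\frac12\log(2\pi e)$. Moreover, uniformly in $a'$,
\[
\Big|\int|h-a'|(p_n-\varphi)\Big|=\Big|\int\big(|h-a'|-|a'|\big)(p_n-\varphi)\Big|\le\int|h|\,|p_n-\varphi|\to0,
\]
so the infimum tends to $\int|h|\varphi=\sqrt{2/\pi}$. The lower bound, which is the same for all Laplace distributions, thus tends to
\[
\tfrac12+\log(2/\pi)>0.048 .
\]
Point masses have infinite divergence. For the mixtures,
\[
D_\alpha\big(\pi_n\,\|\,\tfrac{24}{25}f+\tfrac1{25}\delta_1\big)=D_\alpha(\pi_n\|f)+\log\tfrac{25}{24}.
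\]
The posterior is log-concave, so this is uniquely minimized at $f=\pi_n$, with value $\log\frac{25}{24}<0.041$.
\end{proof}

The failure does not depend on the atom or on the size of the family. By \eqref{eq:dom}, the divergence $D_\alpha(\pi_n\|\sN(\mle,1/n))$ tends to zero. If the mixtures are replaced by the densities $\frac{24}{25}\sN(a,s^2)+\frac1{25}\sN(0,1)$, then \eqref{eq:waste} shows that every minimizer is eventually one of these, and is again inconsistent.

The faulty step in JRH is the bound
\[
D_\alpha(\pi_n\|\bar q_n)\le\tfrac12\log\big(e\bar MI/\alpha^{1/(\alpha-1)}\big)+o_P(1)
\]
from their Proposition 3.1, used with $\bar M$ equal to the constant of the good sequence. They choose $\bar M$ to make the logarithm vanish, but a smaller $\bar M$ would make the divergence negative. The derivation applies Laplace's method as though $\bar q_n^{1-\alpha}$ were a fixed function, whereas it varies on the scale $n^{-1/2}$ or a finer one.

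Log-concavity alone does not repair the theorem, because good sequences may be too narrow. The next result shows that neither Assumption W in Theorem~\ref{thm:main} nor the closure property in Theorem~\ref{thm:line} can be deleted.

\begin{proposition}\label{prop:narrow}
Let $X_i\sim\sN(\theta,1)$, $\Theta=\bbR$, $\theta_0=0$ and $\pi_0(\theta)=(1-|\theta|)_+$. Let $\cQ$ consist of the point masses, $\sN(0,1)$, and all $\sN(a,s^2)$ with $0<s\le\varepsilon a^2$. Then Assumptions \ref{a:prior}--\ref{a:good}, R and L hold. If $\varepsilon=\varepsilon(\alpha)>0$ is small enough, then $P\big(q_n^*=\sN(0,1)\big)>2/3$ for all $n\ge4$.
\end{proposition}

Finally, we determine exactly what can be proved from hypotheses that, like those of JRH, only require $\cQ$ to contain certain distributions.

\begin{proposition}\label{prop:iff}
Suppose that $\pi_n$ is consistent. The minimizers over every family $\cQ'\supseteq\cQ$ for which they exist are consistent if and only if the minimal divergence over $\cQ$ satisfies $D_n^*=o_P(1)$.
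\end{proposition}

Any repair of that kind must therefore force $D_n^*\to0$. By the proof of Theorem~\ref{thm:counter}, it would exclude the Laplace family in a normal model, a case that Theorem~\ref{thm:main} covers.

\appendix
\section{Proofs}

\subsection{Proofs in Section~\ref{sec:main}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:holder}}]
Apply H\"older's inequality on $A$, with exponents $\alpha$ and $\beta$, to $p=(pg^{-1/\beta})\,g^{1/\beta}$. The second claim is trivial if the divergence is infinite. Otherwise, let $g$ be the density of the absolutely continuous part of $q$, and raise the first claim to the power $\beta$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:lc}}]
Let $Y$ be a coordinate of $(\theta-a)/r$, and let $S(y)=q(Y>y)$. The function $(\theta,y)\mapsto q(\theta)\mathbf 1\{Y>y\}$ is log-concave, so $S$ is log-concave by Pr\'ekopa's theorem. Also $S(1)\le S(-1)-w\le(1-w)S(-1)$. For $t\ge1$, log-concavity at the points $-1,1,t$ gives
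\[
S(t)\le S(-1)\Big(\frac{S(1)}{S(-1)}\Big)^{(t+1)/2}\le e^{-wt/2}.
\]
The same holds for $-Y$. Hence $q(|Y|>t)\le2e^{-wt/2}$, and this bound is trivially true for $0\le t<1$. Thus $\bbE_qY^2\le\int_0^\infty4te^{-wt/2}\,dt=16/w^2$. Sum over the coordinates.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:lik}}]
By Assumption~\ref{a:lan}, $\sup_{|h|\le t}|\log\ell_n(\theta_0+h/\sqrt n)|=O_P(1)$ for each $t$. This gives (a), because $\sup\ell_n=\ell_n(\mle)$ and $\sqrt n(\mle-\theta_0)=O_P(1)$. It also gives (b): restrict the integral defining $Z_n$ to $|\theta-\theta_0|\le n^{-1/2}$, where eventually $\pi_0\ge\pi_0(\theta_0)/2$.

For (c), we have $\bbE\sqrt{\ell_n(\theta)}=\rho(\theta)^n$, where $\rho(\theta)=\int\sqrt{p(x|\theta)p(x|\theta_0)}\,dx$. By Assumption R and Scheff\'e's lemma, $\rho$ is continuous, and $\rho(\theta)<1$ for $\theta\ne\theta_0$. If (c) fails, there are $\theta_k\in K\setminus\{\theta_0\}$ with $\rho(\theta_k)>e^{-|\theta_k-\theta_0|^2/k}$. Then $\rho(\theta_k)\to1$, so $\theta_k\to\theta_0$ by compactness. Put
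\[
n_k=\lceil|\theta_k-\theta_0|^{-2}\rceil,\qquad h_k=\sqrt{n_k}\,(\theta_k-\theta_0),\qquad L_k=\ell_{n_k}(\theta_k).
\]
Along a subsequence, $h_k\to h$ with $|h|=1$. Since $\bbE L_k\le1$,
\[
\bbE\big(\sqrt{L_k}-1\big)^2\le2-2e^{-|h_k|^2/k}\to0,
\]
so $\log L_k\to0$ in probability. But by Assumption~\ref{a:lan}, $\log L_k$ has a normal limit with variance $h^TIh>0$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:env}}]
Take $c$ from Lemma~\ref{lem:lik}(c), and define $\kappa$ by $(\alpha-1)\kappa=c/2$. Then
\[
V_n\le M_p^\alpha\,Z_n^{-\alpha}\,\big(\sup\ell_n\big)^{\alpha-1/2}\int_K\sqrt{\ell_n}\;g_{n,\kappa}^{1-\alpha}.
\]
By Lemma~\ref{lem:lik}(a,b), the factor before the integral is $O_P(n^{d\alpha/2})$. By (c), the integral has expectation at most
\[
n^{d(1-\alpha)/2}\int_{\bbR^d}e^{-cn|\theta-\theta_0|^2/2}\,d\theta=(2\pi/c)^{d/2}\,n^{-d\alpha/2}.
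\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Proofs in Section~\ref{sec:counter}}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:narrow}}]
The posterior vanishes outside $K=[-1,1]$, and $\mle\ne0$ almost surely. So $\sN(\mle,s_n^2)$ with $s_n=\min\{\varepsilon\mle^2,(\bar M/n)^{1/2}\}$ is a good sequence with constant $\bar M$. The other assumptions are immediate.

Let $n\ge4$, and suppose that $z=\sqrt n\,\mle$ satisfies $|z|\le1$. This event has probability greater than $2/3$. In the variable $t=\sqrt n\,\theta$, the function $\pi_n^\alpha$ is proportional to
\[
(1-|t|/\sqrt n)_+^\alpha\,e^{-\alpha(t-z)^2/2}.
\]
This is at least $(2e^2)^{-\alpha}$ on $[-1,1]$, and its integral is at most $\sqrt{2\pi}$. So each of the half-lines $\theta>0$ and $\theta<0$ carries at least a fraction $c=(2e^2)^{-\alpha}/\sqrt{2\pi}$ of $\int\pi_n^\alpha$.

Let $q=\sN(a,s^2)$ with $0<s\le\varepsilon a^2$. On the half-line not containing $a$, we have $q\le\varphi(a/s)/s\le s/a^2\le\varepsilon$, because $y^2\varphi(y)\le1$ for all $y$. Therefore
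\[
\int\pi_n^\alpha q^{1-\alpha}\ge c\,\varepsilon^{1-\alpha}\int\pi_n^\alpha,
\qquad\text{whereas}\qquad
\int\pi_n^\alpha\varphi^{1-\alpha}\le\varphi(1)^{1-\alpha}\int\pi_n^\alpha .
\]
If $\varepsilon<c^{1/(\alpha-1)}\varphi(1)$, then $\sN(0,1)$ is the unique minimizer.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:iff}}]
Suppose that $D_n^*=o_P(1)$. A minimizer over $\cQ'$ has divergence at most $D_n^*$. By Lemma~\ref{lem:holder}, it gives each neighborhood $U$ of $\theta_0$ mass at least $e^{-D_n^*}\pi_n(U)^\beta$, which tends to one in probability.

Otherwise, there is $w\in(0,1)$ with $\limsup_nP\big(D_n^*>-\log(1-w)\big)>0$. Fix $\theta_1\ne\theta_0$, and form $\cQ'$ by adding $(1-w)f+w\delta_{\theta_1}$ for every density $f$. This mixture has divergence $D_\alpha(\pi_n\|f)-\log(1-w)$. On the event just described, the unique minimizer over $\cQ'$ is therefore $(1-w)\pi_n+w\delta_{\theta_1}$, and consistency fails.
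\end{proof}

\end{document}
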